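\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newenvironment{paragr}[1][]{\refstepcounter{subsection}\medskip\noindent\textbf{\thesubsection.\ #1}}{\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cZ{\mathcal{Z}}
\def\cM{\mathcal{M}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\oP{\overline{P}}
\def\oN{\overline{N}}
\def\oU{\overline{U}}
\def\hG{\widehat{G}}
\def\hM{\widehat{M}}
\def\hth{\widehat{\theta}}
\def\ts{\widetilde{\sigma}}
\def\tP{\widetilde{\Pi}}
\def\tT{\widetilde{\Theta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\St}{St}
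\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PGSO}{PGSO}

\title{Twisted formal degrees and the Hiraga-Ichino-Ikeda conjecture for $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta$ be an involution of a reductive $p$-adic group. The orbital integral of $\theta$ gives a mass, the twisted formal degree, to every isolated $\theta$-stable representation. We prove that inducing a regular supercuspidal representation from a $\theta$-split parabolic subgroup multiplies this mass by the square root of Harish-Chandra's $\mu$-function. The result is unconditional and holds for all groups and all $p$. We apply it to $E_6$. Assuming the expected properties of the local Langlands correspondence, we deduce the formal degree conjecture for the supercuspidal parameters of $F_4$ that fix a vector in the $26$-dimensional representation, under a regularity condition when they fix a plane. The conjecture for general exceptional groups is not settled here.
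\end{abstract}

\section{Introduction}

\subsection{The formal degree conjecture}

Let $F$ be a finite extension of $\mathbb{Q}_p$, $\psi$ a nontrivial additive character of $F$, and $H$ a split semisimple group over $F$. The character $\psi$ determines a Haar measure on $H$, and hence a formal degree $d(\pi)$ for each square-integrable representation $\pi$. The local Langlands correspondence should attach to $\pi$ a parameter $\phi$ and an irreducible representation $\rho_\pi$ of the finite group $S_\phi=Z_{\widehat H}(\phi)$.

\begin{conj}[Hiraga-Ichino-Ikeda \cite{HII}]\label{conj}
We have
$$d(\pi)=\frac{\dim\rho_\pi}{|S_\phi|}\,|\gamma(0,\Ad\circ\phi,\psi)|.$$
\end{conj}

The conjecture is known for general linear groups \cite{HII}, odd orthogonal groups \cite{ILM} and unitary groups \cite{BP21}. Beuzart-Plessis \cite{BP} proved it for symplectic and even orthogonal groups, and Takanashi \cite{Tak1,Tak2} adapted his method to $G_2$. For the larger exceptional groups it is known for unipotent representations \cite{FOS}, for the principal series \cite{Ric}, and for non-singular supercuspidal representations in the tame setting \cite{Sch,Oha}. The main difficulty that remains is wild ramification at small primes.

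\subsection{Twisted formal degrees}

The proofs of \cite{BP,Tak1} use twisted endoscopy to replace the Dirac measure of $H$ by a twisted orbital integral on a larger group $G$. The delicate discrete series of $H$ are those whose lift to $G$ is parabolically induced. They are treated there by embedding $G$ as a Levi subgroup of a third group and computing a residue of an intertwining operator. Our first result treats induced representations inside $G$ itself, for an arbitrary involution.

Let $G$ be a connected reductive group over $F$ with an involution $\theta$. Let $\nu$ be a measure on
$$X=\{x\in G\mid \theta(x)=x^{-1}\}$$
that is invariant under twisted conjugation. A representation $\pi$ that is isolated among the $\theta$-stable ones, extended to $\widetilde\pi$ on $G\rtimes\langle\theta\rangle$, has a well-defined mass $d_\nu(\widetilde\pi)$ in the spectral decomposition of $\nu$ (see \S\ref{S iso}). We call it the \emph{twisted formal degree}.

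Suppose that $P=MN$ is a parabolic subgroup opposite to $\theta(P)$, that $M=P\cap\theta(P)$, and that $\theta$ acts by inversion on the split center of $M$. Then $\nu$ induces an invariant measure $\nu_M$ on $X\cap M$. We call a representation of $M$ \emph{regular} if its class has trivial stabilizer in $W(G,M)=\mathrm{Norm}_G(M)/M$.

\begin{theo}\label{theo1}
Let $\sigma$ be a regular, $\theta$-stable, unitary, irreducible supercuspidal representation of $M$, and let $\Pi$ be the representation of $G$ parabolically induced from $\sigma$. Then $\sigma$ and $\Pi$ are isolated. If $\ts$ is an extension of $\sigma$ and $\tP$ is the extension \eqref{eq ext} of $\Pi$, then
$$d_\nu(\tP)=\mu(\sigma)^{1/2}\,d_{\nu_M}(\ts),$$
where $\mu$ is Harish-Chandra's $\mu$-function.
\end{theo}

For example, take $G=\GL_{2n}$ with its symplectic involution and $\sigma=\sigma_1\boxtimes\dots\boxtimes\sigma_k$, with the $\sigma_i$ self-dual and distinct. The factor $\mu(\sigma)^{1/2}$ is then $\prod_{i<j}|\gamma(0,\sigma_i\times\sigma_j,\psi)|$. This is the contribution of the cross terms to the adjoint $\gamma$-factor of $\SO_{2n+1}$.

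\subsection{Application to $F_4$}

Write $\mathfrak e_6=\mathfrak f_4\oplus V$, where $V$ is the $26$-dimensional representation of $F_4(\bC)$. For a discrete parameter $\phi:W_F\to F_4(\bC)$, the fixed space $V^\phi$ has dimension at most $2$. It is nonzero exactly when $\phi$ is conjugate into $\Spin_9(\bC)$.

\begin{theo}\label{theo2}
Assume the expected properties (E1)--(E5) of the local Langlands correspondence listed in \S\ref{S hyp}. Let $\phi:W_F\to F_4(\bC)$ be a discrete parameter with $V^\phi\neq0$. If $\dim V^\phi=2$, assume also that the centralizer of $\phi$ in $E_6(\bC)$ acts trivially on $V^\phi$. Then Conjecture \ref{conj} holds for every member of the $L$-packet of $\phi$.
\end{theo}

There is no condition on $p$ or on the ramification of $\phi$. In particular, for $p=2$ the image of wild inertia is allowed to lie in no torus.

\subsection{Method and earlier work}

The proof of Theorem \ref{theo1} rests on test functions supported in the big cell $NM\theta(N)$. On these, the orbital integral for $G$ is exactly an orbital integral for $M$. When the function is pushed far out along the center of $M$, it acts on representations through their Jacquet modules, and its twisted trace can be computed.

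The second step is the theory of canonical liftings of Casselman \cite{Cas}, in the Hecke algebra form of Bushnell and Kutzko \cite{BK}. Reading off spectral densities from behavior at infinity goes back to Harish-Chandra. It is central in the work of Heiermann \cite{Hei}, Sakellaridis and Venkatesh \cite{SV}, and Delorme \cite{Del}. The link between twisted orbital integrals and intertwining operators is due to Shahidi \cite{Sha92}. Its use for formal degrees, by comparison with the Plancherel formula of an endoscopic group, comes from \cite[\S8]{HII} and \cite{BP}, and Section \ref{S F4} follows that strategy.

\subsection{What is not proved}

These results fall well short of Conjecture \ref{conj} for all groups. Theorem \ref{theo2} is conditional: its hypotheses include twisted character identities for $E_6$, which are open. It leaves out parameters with $V^\phi=0$ and parameters that are nontrivial on Deligne's $\SL_2$. We prove no new case of the conjecture for $E_6$, $E_7$ or $E_8$. Theorem \ref{theo1} and Corollary \ref{cor} do not depend on any conjecture.

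\section{Groups, measures, representations}

\begin{paragr}[Measures.]
We use the same letter for an $F$-group and its group of $F$-points. Until the end of Section \ref{S spec}, the data $G$, $\theta$, $P=MN$, $\nu$ and $\sigma$ are as in Theorem \ref{theo1}. Put $\oP=\theta(P)$ and $\oN=\theta(N)$. Let $\delta$ be the modular character of $P$, so that $\delta\circ\theta=\delta^{-1}$ on $M$. We choose Haar measures such that $d\overline n=\theta_*dn$ and
\begin{equation}\label{eq haar}
dg=\delta(m)^{-1}\,dn\,dm\,d\overline n\qquad (g=nm\overline n).
\end{equation}
We write $\cH(G)$ for the convolution algebra $C_c^\infty(G)$, and $e_K$ for the probability Haar measure of a compact subgroup $K$.
\end{paragr}

\begin{paragr}[The big cell.]
The group $G$ acts on $X$ by $g\cdot x=gx\theta(g)^{-1}$. Put $X_M=X\cap M$.

\begin{lem}\label{lem cell}
The map $(n,x)\mapsto nx\theta(n)^{-1}$ is a homeomorphism of $N\times X_M$ onto $X\cap NM\oN$. In these coordinates $d\nu=\delta(x)^{-1/2}\,dn\,d\nu_M(x)$, for a unique $M$-invariant measure $\nu_M$ on $X_M$.
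\end{lem}

\begin{proof}
The element $nm\overline n$ lies in $X$ if and only if $\theta(n)\theta(m)\theta(\overline n)=\overline n^{-1}m^{-1}n^{-1}$. Both sides are written in $\oN MN$. So the condition is that $\overline n=\theta(n)^{-1}$ and $m\in X_M$.

By $N$-invariance, $\nu$ is the product of $dn$ with a measure on $X_M$. An element $m\in M$ sends $(n,x)$ to $(mnm^{-1},m\cdot x)$, and $\delta(m\cdot x)=\delta(m)^2\delta(x)$. This gives the invariance of $\nu_M$.
\end{proof}

We set $I(f)=\int_Xf\,d\nu$ for $f\in\cH(G)$, and $I^M(\varphi)=\int_{X_M}\varphi\,d\nu_M$ for $\varphi\in\cH(M)$.
\end{paragr}

\begin{paragr}[Twisted characters.]
Let $\pi$ be an irreducible representation with $\pi\circ\theta\simeq\pi$. An \emph{extension} $\widetilde\pi$ is an operator $\pi(\theta)$ such that $\pi(\theta)^2=1$ and $\pi(\theta)\pi(g)=\pi(\theta(g))\pi(\theta)$. It is unique up to sign. Its twisted character is $\Theta_{\widetilde\pi}(f)=\Tr(\pi(f)\pi(\theta))$.
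\end{paragr}

\begin{paragr}[Intertwining operators.]
We write $i_P$ and $r_P$ for the normalized induction and Jacquet functors, and we realize $\Pi$ as $i_{\oP}\sigma$. Since $\sigma$ is unitary, regular and supercuspidal, the following standard facts hold \cite{Cas,Wal}.
\begin{itemize}
\item The representation $\Pi$ is irreducible, and $r_P\Pi=\bigoplus_{w\in W(G,M)}\sigma^w$.
\item The standard intertwining operators $\cM:i_{\oP}\sigma\to i_P\sigma$ and $\overline{\cM}:i_P\sigma\to i_{\oP}\sigma$ are regular at $\sigma$. They are defined by continuation of the integrals over $N$ and $\oN$.
\item We have $\overline{\cM}\cM=\mu(\sigma)^{-1}$ with $\mu(\sigma)>0$. This is our normalization of $\mu$.
\end{itemize}
The formula $(\theta_\sigma e)(g)=\sigma(\theta)e(\theta(g))$ defines mutually inverse maps between $i_P\sigma$ and $i_{\oP}\sigma$. A change of variables in the domain of convergence gives $\cM\theta_\sigma=\theta_\sigma\overline{\cM}$. Hence
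\begin{equation}\label{eq ext}
\Pi(\theta)=\mu(\sigma)^{1/2}\,\theta_\sigma\cM
\end{equation}
has square $1$ and defines an extension $\tP$.
\end{paragr}

\begin{paragr}[The Bernstein center.]\label{S center}
Let $\cZ(G)$ be the Bernstein center \cite{BD}. An element $z$ acts on an irreducible representation $\pi$ by a scalar $z(\pi)$. We write $\fm_\pi$ for the kernel of $z\mapsto z(\pi)$. There is a $\theta$-equivariant homomorphism $z\mapsto z_M$ from $\cZ(G)$ to $\cZ(M)$ such that $z$ acts through $z_M$ on all Jacquet modules $r_P(\cdot)$.

Let $D$ be the variety of unramified twists of $\sigma$, and $W_D$ its stabilizer in $W(G,M)$. The factors of $\cZ(M)$ and $\cZ(G)$ attached to $\sigma$ and $\Pi$ are $\bC[D]$ and $\bC[D]^{W_D}$. Since $\sigma$ is regular, the map $D\to D/W_D$ is \'etale at $\sigma$.
\end{paragr}

\section{Spectral masses of orbital integrals of involutions}\label{S spec}

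\subsection{Isolated representations}\label{S iso}

The invariance of $\nu$ gives $I(h*f)=I(f*(h\circ\theta))$ for $h,f\in\cH(G)$. Therefore $I(zf)=I(\theta(z)f)$ for $z\in\cZ(G)$. So $I$ vanishes on $J\cH(G)$, where $J\subset\cZ(G)$ is the ideal generated by the elements $z-\theta(z)$.

We say that a $\theta$-stable irreducible representation $\pi$ is \emph{isolated} if:
\begin{itemize}
\item[(a)] there is $u\in\cZ(G)$ with $u(\pi)=1$ and $u\fm_\pi\subset J$;
\item[(b)] every smooth representation killed by $\fm_\pi$ is a direct sum of copies of $\pi$.
\end{itemize}

\begin{lem}\label{lem mass}
Let $\pi$ be isolated. There is a unique number $d_\nu(\widetilde\pi)$ such that
$$I(uf)=d_\nu(\widetilde\pi)\,\Theta_{\widetilde\pi}(f)$$
for all $f\in\cH(G)$ and all $u$ as in (a). Any such $u$ vanishes at the $\theta$-stable irreducible representations other than $\pi$.
\end{lem}

\begin{proof}
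The form $f\mapsto I(uf)$ factors through $\cH(G)/\fm_\pi\cH(G)$. By (b), this quotient is $\pi$-isotypic, so it is killed by the annihilator of $\pi$. It is therefore the image $\pi\otimes\pi^\vee$ of $\cH(G)$ in the endomorphisms of $\pi$. By Schur's lemma, a form on this space that is invariant under twisted conjugation is a multiple of $\Theta_{\widetilde\pi}$. Computing $I(uu'f)$ in two ways shows that the multiple does not depend on $u$.

If $\tau$ is $\theta$-stable, then $J\subset\fm_\tau$. If also $u(\tau)\neq0$, then $\fm_\pi\subset\fm_\tau$, and $\tau\simeq\pi$ by (b).
\end{proof}

The same definitions apply to $(M,\nu_M)$.

\begin{lem}\label{lem iso}
The representations $\sigma$ and $\Pi$ are isolated.
\end{lem}

\begin{proof}
By assumption, $\theta$ acts by $-1$ on the tangent space of $D$ at $\sigma$. By \S\ref{S center}, it also acts by $-1$ on the tangent space of $D/W_D$ at $\Pi$. In both cases we get $J+\fm^2=\fm$, and (a) follows from Nakayama's lemma.

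A representation of $M$ killed by $\fm_\sigma$ lies in a supercuspidal block and has a central character. It is therefore semisimple, which gives (b) for $\sigma$.

Now let $E$ be a representation of $G$ killed by $\fm_\Pi$. Its irreducible subquotients are all isomorphic to $\Pi$. The ring $\bC[D]/\fm_\Pi\bC[D]$ is the ring of functions on the reduced orbit $W_D\sigma$. So the direct summand $E_\sigma$ of $r_PE$ supported at $\sigma$ is killed by $\fm_\sigma$, and is a sum of copies of $\sigma$. Let $E'$ be the kernel of the adjunction map $E\to i_P(E_\sigma)$. Then $E'_\sigma=0$. The functor $E\mapsto E_\sigma$ is exact and $\Pi_\sigma\neq0$, so $E'=0$. Thus $E$ embeds in a sum of copies of $\Pi$.
\end{proof}

\subsection{Test functions on the big cell}

Let $K$ be a $\theta$-stable compact open subgroup with an Iwahori decomposition $K=UK_M\oU$, where $U\subset N$, $K_M\subset M$ and $\oU=\theta(U)$. There are arbitrarily small such groups: take $K_0\cap\theta(K_0)$, where $K_0$ has an Iwahori decomposition.

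For $\varphi\in\cH(M)$, let $f_\varphi\in\cH(G)$ be the function supported in $NM\oN$ given by
$$f_\varphi(nm\overline n)=\vol(U)^{-1}\mathbf 1_U(n)\,\delta(m)^{1/2}\varphi(m)\,\mathbf 1_{\oU}(\overline n).$$
Lemma \ref{lem cell} gives the identity
\begin{equation}\label{eq geom}
I(f_\varphi)=I^M(\varphi).
\end{equation}
By \eqref{eq haar}, we also have $f_\varphi=\vol(U)\,t(\varphi)$, where $t(\varphi)=e_U*(\delta^{-1/2}\varphi\,dm)*e_{\oU}$.

Let $M^+$ be the set of $m\in M$ such that $mUm^{-1}\subset U$ and $m^{-1}\oU m\subset\oU$. Let $\cH^+$ be the algebra of $K_M$-biinvariant functions in $\cH(M)$ supported in $M^+$. We recall from \cite[\S4]{Cas} and \cite[\S\S6--7]{BK} that
$$t(\varphi)=e_K*(\delta^{-1/2}\varphi\,dm)*e_K\qquad(\varphi\in\cH^+),$$
and that $t$ is multiplicative on $\cH^+$. Moreover, if $j:\pi^K\to r_P\pi$ is the natural projection, then
\begin{equation}\label{eq jac}
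j\circ\pi(t(\varphi))=(r_P\pi)(\varphi)\circ j\qquad(\varphi\in\cH^+).
\end{equation}

Fix an element $a\in M^+$ of the split center of $M$ that strictly contracts $N$, and put $T=t(ae_{K_M})$. For $\pi$ irreducible, let $\pi^K_*$ be the largest subspace of $\pi^K$ on which $T$ is invertible. Every vector in $\ker j$ is killed by a power of $T$, so $j$ is injective on $\pi^K_*$. By uniform admissibility \cite{Ber}, there is an integer $n_0$ with $\dim\pi^K\leq n_0$ for all irreducible $\pi$.

We call $\varphi\in\cH^+$ \emph{far} if it is supported in $a^{n_0}M^+$. In that case $t(\varphi)\in T^{n_0}t(\cH^+)$, so $\pi(t(\varphi))$ has image in $\pi^K_*$. Any $K_M$-biinvariant $\varphi\in\cH(M)$ becomes far after translation by a large power of $a$.

\begin{lem}\label{lem center}
Let $z\in\cZ(G)$. If $\varphi$ and $z_M\varphi$ are far, then $zf_\varphi=f_{z_M\varphi}$.
\end{lem}

\begin{proof}
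On an irreducible representation $\pi$, both sides map $\pi^K$ into $\pi^K_*$. By \eqref{eq jac}, they have the same composite with $j$. They therefore act in the same way on every irreducible representation, and so they are equal.
\end{proof}

\subsection{The twisted trace}

\begin{prop}\label{prop trace}
Suppose that $\varphi$ is far and that $\sigma^w(\varphi)=0$ for all $w\neq1$ in $W(G,M)$. Then
$$\Theta_{\tP}(f_\varphi)=\mu(\sigma)^{-1/2}\,\Theta_{\ts}(\varphi).$$
\end{prop}

\begin{proof}
For $v\in\sigma^{K_M}$, let $e_v\in\Pi^K$ be the function supported in $\oP U$ that equals $v$ on $U$. For $m\in M^+$, the translate $\Pi(m)e_v$ is supported in $\oP\,mUm^{-1}$ and equals $\delta(m)^{-1/2}\sigma(m)v$ on $mUm^{-1}$. Averaging over $U$ multiplies this value by $\delta(m)$. Hence
\begin{equation}\label{eq ev}
\Pi(t(\varphi))e_v=e_{\sigma(\varphi)v}.
\end{equation}

Put $\ell(e)=(\cM e)(1)$ for $e\in\Pi$. Then $\ell(e_v)=\vol(U)v$. The map $\ell$ factors through a nonzero morphism $r_P\Pi\to\sigma$, whose kernel is $\bigoplus_{w\neq1}\sigma^w$.

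Suppose that $e\in\Pi^K$ and $\ell(e)=0$. By \eqref{eq jac} and the hypothesis on $\varphi$, the vector $\Pi(t(\varphi))e$ lies in $\ker j$. It also lies in $\Pi^K_*$, so it is zero. For a general $e\in\Pi^K$, we apply this to $e-\vol(U)^{-1}e_{\ell(e)}$ and use \eqref{eq ev}. We obtain
$$\Pi(f_\varphi)e=e_{\sigma(\varphi)\ell(e)}.$$

Since $\Pi(\theta)$ preserves $\Pi^K$, it follows that $\Theta_{\tP}(f_\varphi)$ is the trace of the endomorphism $v\mapsto\sigma(\varphi)\ell(\Pi(\theta)e_v)$ of $\sigma^{K_M}$. Finally,
$$\ell(\Pi(\theta)e_v)=\mu(\sigma)^{1/2}(\cM\theta_\sigma\cM e_v)(1)=\mu(\sigma)^{1/2}(\theta_\sigma\overline{\cM}\cM e_v)(1)=\mu(\sigma)^{-1/2}\sigma(\theta)v.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{theo1}}

By Lemma \ref{lem iso}, we can choose $u\in\cZ(G)$ and $u'\in\cZ(M)$ satisfying (a) for $\Pi$ and $\sigma$ respectively. As $\sigma$ is regular, we may multiply $u'$ by a suitable element so that $u'(\sigma^w)=0$ for $w\neq1$.

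Choose $\varphi_0\in\cH(M)$ with $\Theta_{\ts}(\varphi_0)\neq0$, and then $K$ such that $\varphi_0$ is $K_M$-biinvariant. Let $\varphi$ be the translate of $u'\varphi_0$ by a power of $a$ so large that $\varphi$ and $u_M\varphi$ are far. Then $\Theta_{\ts}(\varphi)\neq0$, because $a$ is central in $M$.

We have $u_M(\sigma)=u(\Pi)=1$. Lemma \ref{lem center}, identity \eqref{eq geom} and Lemma \ref{lem mass} for $M$ give
$$I(uf_\varphi)=I(f_{u_M\varphi})=I^M(u_M\varphi)=d_{\nu_M}(\ts)\,\Theta_{\ts}(\varphi).$$
Lemma \ref{lem mass} for $G$ and Proposition \ref{prop trace} give
$$I(uf_\varphi)=d_\nu(\tP)\,\mu(\sigma)^{-1/2}\,\Theta_{\ts}(\varphi).$$
Comparing the two formulas proves the theorem. \qed

\section{Twisted endoscopy and formal degrees for $F_4$}\label{S F4}

\subsection{The groups}

From now on $G$ is the split adjoint group of type $E_6$, with its Chevalley structure over $\mathbb Z$ and maximal torus $T_0$, and $\theta$ is the pinned involution. Every split group, and every unipotent radical below, carries its $\psi$-measure. This is the measure attached to a Chevalley basis and to the self-dual measure on $F$. These measures satisfy \eqref{eq haar}.

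Let $\fa^-$ be the plane in $X_*(T_0)\otimes\mathbb R$ on which $\theta$ acts by $-1$. The roots vanishing on $\fa^-$ are the $\theta$-fixed ones, and they form a system of type $D_4$. The other roots restrict to a system of type $A_2$ on $\fa^-$. In Bourbaki's numbering, the coweight $\lambda=\omega_1^\vee-\omega_6^\vee\in\fa^-$ is conjugate to a minuscule coweight. It is not conjugate to $-\lambda$.

Let $M_1$ be the centralizer of $\lambda$ and $M_2$ the centralizer of $\fa^-$. These are Levi subgroups of types $D_5$ and $D_4$, and $W(G,M_1)=1$. Let $M=M_k$ with $k\in\{1,2\}$, and let $P$ be a parabolic subgroup with Levi factor $M$. Then $\theta$ inverts the split center of $M$, which has dimension $k$. So $\theta(P)$ is opposite to $P$, and we are in the setting of Theorem \ref{theo1}.

The group $G^\theta$ is split of type $F_4$. The subgroup $M_1^\theta$ is the centralizer of $\lambda(-1)$ in $G^\theta$, and $M_2^\theta$ is the subgroup generated by the long root groups. The involution $\theta$ preserves a pinning of $M$. The same description holds on the dual side, with the pinned involution $\hth$. For $L\in\{G,M\}$, let $H_L$ be the principal twisted endoscopic group of $(L,\theta)$, whose dual group is $\widehat L^{\hth}$. We get the following table.
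$$\begin{array}{c|ccc}
L&L^\theta&\widehat L^{\hth}&H_L\\\hline
G&F_4&F_4(\bC)&F_4\\
M_1&\Spin_9&\Spin_9(\bC)&\PGSp_8\\
M_2&\Spin_8&\Spin_8(\bC)&\PGSO_8
\end{array}$$
In each case $L^\theta$ is simply connected, so $H^1(F,L^\theta)=1$.

Let $\nu$ be the quotient of the $\psi$-measures on the orbit $G/G^\theta$ of $1\in X$, extended by zero to $X$. We write $I^G=I$.

\begin{lem}\label{lem nu}
The measure $\nu_M$ is the quotient of the $\psi$-measures on the orbit $M/M^\theta$ of $1\in X_M$, extended by zero.
\end{lem}

\begin{proof}
The geometric $G$-orbit of $1$ is irreducible. By the proof of Lemma \ref{lem cell}, so is its intersection with $M$. The geometric $M$-orbits in $X_M$ are open and closed, so this intersection is a single orbit. By the vanishing of $H^1$, its rational points form the single orbit $M/M^\theta$.

It remains to compare the two measures at $1$. Write $\mathfrak g=\mathfrak n\oplus\mathfrak l\oplus\overline{\mathfrak n}$ for the Chevalley lattices of $G$, $N$, $M$ and $\oN$. The Chevalley lattices of $G^\theta$ and $M^\theta$ are $\mathfrak g^\theta$ and $\mathfrak l^\theta$. We have $\mathfrak g^\theta=\mathfrak l^\theta\oplus(1+\theta)\mathfrak n$. Hence $\mathfrak n\oplus\mathfrak l/\mathfrak l^\theta\to\mathfrak g/\mathfrak g^\theta$ is an isomorphism of lattices, and the Jacobian is $1$.
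\end{proof}

\subsection{The parameters}

Write $\iota_L$ for the inclusion of $\widehat L^{\hth}$ in $\widehat L$. Let $r$ be the representation of $\hM$ on $\Lie\widehat N$. The map $1+\hth$ identifies $r$ with $\mathfrak f_4/\Lie\hM^{\hth}$ as a representation of $\hM^{\hth}$. So for every parameter $\phi$ of $H_M$,
\begin{equation}\label{eq gamma}
\gamma(s,\Ad_{H_G}\circ\phi,\psi)=\gamma(s,\Ad_{H_M}\circ\phi,\psi)\,\gamma(s,r\circ\phi,\psi).
\end{equation}

Let $\phi$ be as in Theorem \ref{theo2}, and put $k=\dim V^\phi$. Since $\phi$ is discrete, $V^\phi$ is the Lie algebra of $Z_{\hG}(\phi)$. It is reductive. It is also abelian, because $[V^\phi,V^\phi]\subset\mathfrak f_4^\phi=0$. By \cite{KR}, after conjugation by $F_4(\bC)$ it lies in the standard Cartan subspace of $V$, which is a plane.

The centralizer of $V^\phi$ is a Levi subgroup containing the image of $\phi$. Its center therefore has Lie algebra exactly $V^\phi$. So $V^\phi$ is either the whole plane or one of its three root lines, and these lines are conjugate under $F_4(\bC)$. We may thus assume that this Levi subgroup is $\hM$, with $M=M_k$. Then $\phi$ is a discrete parameter of $H_M$, and $\iota_M\phi$ is a discrete parameter of $M$. Moreover,
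\begin{equation}\label{eq cent}
Z_{\hG}(\phi)\subset\hM.
\end{equation}
This holds by assumption if $k=2$, and because $W(G,M_1)=1$ if $k=1$. In particular, $S_\phi$ is the same group for $H_G$ and for $H_M$.

Let $\Phi_L$ be the set of classes of parameters $\phi'$ of $H_L$ such that $\iota_L\phi'$ is $\widehat L$-conjugate to $\iota_L\phi$.

\begin{lem}\label{lem param}
The elements of $\Phi_G$ and $\Phi_M$ are discrete, and the natural map $\Phi_M\to\Phi_G$ is injective.
\end{lem}

\begin{proof}
Write $\phi'=g\phi g^{-1}$ with $g\in\widehat L$. Both parameters are fixed by $\hth$. So $s=g^{-1}\hth(g)$ centralizes $\phi$, and $s\in\hM$ by \eqref{eq cent}. Hence $\Ad(s)\hth$ acts by $-1$ on $V^\phi$. Equivalently, $\hth$ acts by $-1$ on $\Lie Z_{\widehat L}(\phi')$, and $\phi'$ is discrete.

If $h\in F_4(\bC)$ conjugates one element of $\Phi_M$ to another, then $h\in\hM$ by \eqref{eq cent}. So $h\in\hM^{\hth}$.
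\end{proof}

\subsection{Transfer of the Dirac measure}

We write $f\mapsto f^{H_L}$ for the twisted endoscopic transfer \cite{KS,MW}. The next result is the analogue of the transfer of central Dirac measures in \cite[\S4.3]{BP}.

\begin{prop}\label{prop dirac}
For $L\in\{G,M\}$ there is a constant $c_L\neq0$ such that $f^{H_L}(1)=c_LI^L(f)$ for all $f\in\cH(L)$.
\end{prop}

\begin{proof}
Let $Y\in\Lie L^\theta$ be regular and elliptic. For small $t\in F^\times$, the element $\gamma_t=\exp(t^2Y)\theta$ is strongly regular. Its norm is $\exp(t^2Y')$ for a regular elliptic $Y'\in\Lie H_L$. The transfer factor is constant because the endoscopic datum is principal. The Weyl discriminants of $\gamma_t$ and of its norm have a constant ratio. So the unnormalized stable orbital integrals of $f$ at $\gamma_t$ and of $f^{H_L}$ at $\exp(t^2Y')$ are proportional, with a constant independent of $f$ and $t$.

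Since $H^1(F,L^\theta)=1$, the stable class of $\gamma_t$ is the union of the classes of $\exp(t^2Y_i)\theta$, where $Y_i$ runs over the rational classes in the stable class of $Y$. By Harish-Chandra descent and the Shalika germ expansion, both stable orbital integrals are combinations of the functions $|t|^{-d}$, for $t$ small. Here $d$ runs over the dimensions of nilpotent orbits. By Rogawski's formula for the germ of the zero orbit \cite{Rog}, the terms with $d=0$ are fixed nonzero multiples of $I^L(f)$ and of $f^{H_L}(1)$ respectively.
\end{proof}

Theorem \ref{theo1}, Lemma \ref{lem nu} and Proposition \ref{prop dirac} give the following unconditional statement.

\begin{cor}\label{cor}
Let $\sigma$ be a regular $\theta$-stable unitary supercuspidal representation of $M$. The mass of $\tP$ in the distribution $f\mapsto f^{H_G}(1)$ is $c_Gc_M^{-1}\mu(\sigma)^{1/2}$ times the mass of $\ts$ in the distribution $\varphi\mapsto\varphi^{H_M}(1)$.
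\end{cor}

\subsection{Local Langlands and twisted character identities}\label{S hyp}

We now assume that the tempered duals of $L$ and $H_L$, for $L\in\{G,M\}$, are partitioned into finite $L$-packets with the properties below. We also assume that the packet of the principal parameter consists of the Steinberg representation $\St$. These are standard expectations \cite{Sha90,KS,Art,Kal}.

We write $\Ind$ for the linear map $\Theta_{\ts}\mapsto\Theta_{\tP}$ defined by \eqref{eq ext}.

\begin{itemize}
\item[(E1)] \emph{Stability.} The distributions $S\Theta_{\phi'}=\sum_\pi\dim(\rho_\pi)\Theta_\pi$, summed over tempered packets of $H_L$, are stable. The Plancherel formula of $H_L$ is an integral of these distributions. If $d^L_{\phi'}$ denotes the mass of a discrete parameter $\phi'$, then $d(\pi)=\dim(\rho_\pi)\,d^L_{\phi'}$ on its packet.

\item[(E2)] \emph{Twisted character identities.} We have $S\Theta_{\phi'}(f^{H_L})=\tT^L_{\phi'}(f)$, where $\tT^L_{\phi'}$ is a linear combination of twisted characters of $\theta$-stable members of the packet of $\iota_L\phi'$. For discrete $\phi'$ these combinations are linearly independent. For the principal parameter, the coefficient of the twisted Steinberg character has absolute value $1$.

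\item[(E3)] \emph{Induction and the local intertwining relation.} The correspondence for $M$ is equivariant under $\theta$ and $W(G,M)$. The packet of $\iota_M\phi$ consists of supercuspidal representations, and inducing them gives the packet of $\iota_G\phi$. For $\phi'\in\Phi_M$ we have $\Ind\tT^M_{\phi'}=\epsilon_{\phi'}\tT^G_{\phi'}$ with $|\epsilon_{\phi'}|=1$.

\item[(E4)] \emph{Langlands' formula.} We have $\mu(\sigma)=|\gamma(0,r\circ\phi,\psi)|^2$ for $\sigma$ in the packet of $\iota_M\phi$.

\item[(E5)] \emph{Compatibility with classical groups} (cf.\ \cite{Xu}). Let $H'=\Sp_8$ if $k=1$ and $H'=\SO_8$ if $k=2$. Let $\overline\phi$ be the parameter of $H'$ obtained from $\phi$, and let $m$ be the number of characters $\chi:W_F\to\ker(\widehat H_M\to\widehat H')$ such that $\phi\chi$ is conjugate to $\phi$. Then each member of the packet of $\phi$ on $H_M$ pulls back to a sum of $m$ distinct members of Arthur's packet of $\overline\phi$.
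\end{itemize}

The map $\Ind$ in (E3) makes sense. Indeed, by \eqref{eq cent} and equivariance, every $w\neq1$ moves the packet of $\iota_M\phi$ to a different packet, while $\theta$ preserves it. So its members $\sigma$ are regular, and $\Pi$ is $\theta$-stable exactly when $\sigma$ is.

We will use the formula of \cite[\S3.3]{HII} for the Steinberg representation of a split semisimple group:
\begin{equation}\label{eq st}
d(\St)=|\gamma(0,\Ad\circ\phi_{\St},\psi)|\,/\,|Z|,
\end{equation}
where $Z$ is the center of the dual group. The numerator depends only on the exponents of the group.

\begin{lem}\label{lem const}
We have $|c_G|=|c_M|=1$.
\end{lem}

\begin{proof}
Let $b$ be the dimension of the center of $L$, so $b=0$ for $G$ and $b=k$ for $M$. Let $f$ be the twisted Euler-Poincar\'e function attached to the action of $L\rtimes\langle\theta\rangle$ on the extended building of $L$ (see \cite[\S2]{Kot} and \cite[\S8]{BLS}).

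The number $\Theta_{\widetilde\tau}(f)$ is the Lefschetz number of $\theta$ on $H^*(L,\tau)$. For $\tau$ irreducible and tempered, this cohomology vanishes unless $\tau=\St$. For $\tau=\St$ it is a shifted exterior algebra on $X^*(L)\otimes\bC$ \cite{Orl}, and $\theta$ acts by $-1$ on the latter space. So the Lefschetz number is $\pm2^b$. Only the principal parameter of $H_L$ lifts to the principal parameter of $L$. By (E1) and (E2), we get $|f^{H_L}(1)|=2^b\,d(\St_{H_L})$.

The fixed set of $\theta$ in the building is contractible, and $L^\theta$ acts on it properly and cocompactly. So $I^L(f)$ is the density of the Euler-Poincar\'e measure of $L^\theta$, and $|I^L(f)|=d(\St_{L^\theta})$.

The groups $L^\theta$ and $H_L$ have the same exponents. The centers of their dual groups have orders $1$ and $2^b$ respectively. By \eqref{eq st}, $d(\St_{L^\theta})=2^b\,d(\St_{H_L})$, and the lemma follows.
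\end{proof}

\begin{lem}\label{lem class}
We have $d^M_\phi=|\gamma(0,\Ad_{H_M}\circ\phi,\psi)|/|S_\phi|$.
\end{lem}

\begin{proof}
Let $\pi$ be a discrete series of $H_M$ whose pullback to $H'$ is a sum of $m$ distinct irreducible representations, and let $\pi_0$ be one of them. Integrate the square of a matrix coefficient of $\pi_0$ over the cosets of the image of $H'$. Only the cosets preserving $\pi_0$ contribute, and they form a subgroup of index $m$. This gives $d(\pi)=c\,m\,d(\pi_0)$, with $c$ independent of $\pi$. Taking $\pi=\St$ and using \eqref{eq st}, we find $c=1/2$.

Now let $\pi$ lie in the packet of $\phi$. By (E5) and the main theorem of \cite{BP},
$$d(\pi)=\frac{m}{2}\cdot\frac{|\gamma(0,\Ad_{H_M}\circ\phi,\psi)|}{|S_{\overline\phi}|}.$$
The map $S_\phi\to S_{\overline\phi}$ has a kernel of order $2$ and a cokernel of order $m$. So $|S_\phi|=2|S_{\overline\phi}|/m$. Finally, $\rho_\pi$ is trivial on the center of $\widehat H_M$, and $S_{\overline\phi}$ is abelian. Hence $\dim\rho_\pi=1$ and $d^M_\phi=d(\pi)$.
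\end{proof}

\subsection{Proof of Theorem \ref{theo2}}

Let $\mathcal P_L$ be the set of $\theta$-stable members of the packet of $\iota_L\phi$. By (E3) and Lemma \ref{lem iso}, they are isolated, and induction is a bijection from $\mathcal P_M$ to $\mathcal P_G$. Write $d(\widetilde\tau)$ for their twisted formal degrees with respect to $\nu$ or $\nu_M$.

Let $\tau\in\mathcal P_L$ and let $u$ be as in \S\ref{S iso}. We apply Proposition \ref{prop dirac} to $uf$ and expand its left-hand side by (E1) and (E2). By Lemma \ref{lem mass}, only the twisted character of $\tau$ survives. It can occur only in the terms indexed by $\Phi_L$. These parameters are discrete by Lemma \ref{lem param}, and they are finite in number by the linear independence in (E2). Summing over $\tau$, we obtain
\begin{equation}\label{eq comp}
c_L\sum_{\tau\in\mathcal P_L}d(\widetilde\tau)\,\Theta_{\widetilde\tau}=\sum_{\phi'\in\Phi_L}d^L_{\phi'}\,\tT^L_{\phi'}.
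\end{equation}

By Theorem \ref{theo1} and (E4), the sum on the left for $L=G$ is $|\gamma(0,r\circ\phi,\psi)|$ times the image under $\Ind$ of the sum on the left for $L=M$. Using \eqref{eq comp} and (E3), we deduce that
$$c_G^{-1}\sum_{\phi'\in\Phi_G}d^G_{\phi'}\,\tT^G_{\phi'}=c_M^{-1}\,|\gamma(0,r\circ\phi,\psi)|\sum_{\phi'\in\Phi_M}\epsilon_{\phi'}\,d^M_{\phi'}\,\tT^G_{\phi'}.$$
The distributions $\tT^G_{\phi'}$ are linearly independent, and $\Phi_M$ injects into $\Phi_G$. We may therefore compare the coefficients of $\tT^G_\phi$. Taking absolute values and using Lemma \ref{lem const} gives
$$d^G_\phi=|\gamma(0,r\circ\phi,\psi)|\,d^M_\phi.$$
By Lemma \ref{lem class} and \eqref{eq gamma}, the right-hand side equals $|\gamma(0,\Ad_{H_G}\circ\phi,\psi)|/|S_\phi|$. The theorem now follows from (E1). \qed

\end{document}
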